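\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title{Time reversal of splitting forests in an arbitrary environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take i.i.d.\ splitting trees and stop at the first one that is alive at time $T$. D\'avila Felipe and Lambert proved that the time reversal of the population size is the population size of a similar forest, when the model is time-homogeneous and the ancestors have one particular lifetime law. We remove these hypotheses. Birth rates and lifetimes may depend on time, the ancestors may have any lifetime law, and the contour may have infinite variation. A dual forest always exists, and its law is determined by the reversed population size. When the mean population is bounded, the dual is obtained by reflecting the mean measure of birth and death times. We also find all pairs of time-homogeneous models that are dual for every $T$. As an application, we describe the past size of an epidemic given its reconstructed tree, for time-dependent rates and incomplete sampling.
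\end{abstract}
\maketitle

\section{Introduction}

In a splitting tree \cite{GK97,Lam10}, individuals live and reproduce independently, at a rate that does not depend on their age. Fix $T>0$, draw independent copies of such a tree, each with one ancestor at time $0$, and stop at the first copy that is alive at time $T$. Let $(\xi_t,\,0\le t\le T)$ be the population size of this forest. D\'avila Felipe and Lambert \cite{DL15} discovered that $(\xi_{T-t})$ can again be the population size of such a forest. Their theorem is for a constant, finite birth rate and a lifetime law that does not depend on time. It requires the lifetimes of the ancestors to follow the overshoot law of an associated L\'evy process. In the subcritical case, the law of the number of trees must also be modified.

We show that none of these restrictions is needed. Let the birth rate depend on time, let the lifetime law depend on the date of birth, and give the ancestors any lifetime law. The birth rate may be infinite, and there may be fixed dates at which individuals die, or have geometric litters, with positive probability (Section~\ref{sec:model}). The \emph{life table} of a tree is the measure $J(\der s,\der t)$ that gives the mean number of individuals born in $\der s$ and dying in $\der t$, survival being recorded as $t=T$.

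\begin{theorem}\label{th:intro}
Assume that the mean size of a tree is bounded on $[0,T]$ and positive at $T$. Then
\[
(\xi_{T-t},\ 0\le t\le T)\eqd(\widehat\xi_t,\ 0\le t\le T),
\]
where $\widehat\xi$ is the population size of another stopped forest of this kind. That forest is unique in law. Its life table is the image of $J$ under $(s,t)\mapsto(T-t,T-s)$, normalized so that each tree has one ancestor.
\end{theorem}

Thus the dual birth rate is the mean death rate per capita, dual lifetimes are ages at death, and the lifetimes of the dual ancestors are ages at time $T$. The dual of a homogeneous model is in general not homogeneous. The ancestor law of \cite{DL15} makes the mean population grow exactly exponentially, and Theorem~\ref{th:levy} shows that this is what keeps the dual homogeneous.

Our main result, Theorem~\ref{th:main}, also removes the assumption on the mean size. It applies to all \emph{splitting forests}, which are exactly the limits in law of forests with finite birth intensity. They include the Brownian forest, the infinite variation trees of Lambert and Uribe Bravo \cite{LU18}, and their inhomogeneous analogues. We prove that the path transformation of \cite{DL15} maps this class onto itself, and that the image of a forest is the only member of the class whose population size is the reversed one. The dual is identified by a scale function in all cases, and by local characteristics when there are no fixed discontinuities (Theorem~\ref{th:local}). A version for a fixed number of trees is given in Corollary~\ref{cor:k}.

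Other reversal results concern homogeneous or Markovian populations. The sequel \cite{DL18} reverses the excursions of critical and subcritical L\'evy processes, of any variation, from the extinction time of the trees they code. Birth-death processes with constant rates are reversed in \cite{AP05,IHJ20}, and quadratic branching processes and the Brownian tree in \cite{BD16,AD18}. Dual forests of linear-fractional Galton--Watson processes appear in \cite{KRS07,SJ18}. Inhomogeneous splitting trees and their contours are studied forward in time in \cite{LS13,CH18}.

Our method is to record only the successive downcrossings of a finite grid by the contour. They form a finite Markov chain, which is reversed by the classical argument on cycles \cite{Kel79}. The remaining work is to identify the reversed object and to prove uniqueness. For the first task we use two Volterra equations that are inverse to each other, as in the classical inversion of Abel and Sonine. For the second we use a variance formula, in the spirit of the local time metric of \cite{EK07}. The symmetry of scale functions that we obtain parallels a result of Noba \cite{Nob20} on pairs of standard processes with one-sided jumps that are in duality.

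The motivation of \cite{DL15} was to describe the past size of an epidemic given the genealogy of the current cases. We obtain such a description when transmission and recovery vary in time, when only some of the current cases are sampled, and when the epidemic has a single introduction. Birth rates that depend on the age of the mother or on an inherited type are not treated.

Section~\ref{sec:prelim} introduces contours and the models. The dualities are stated and proved in Section~\ref{sec:results} and applied in Section~\ref{sec:epi}. The more technical proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Basic notation}
A \emph{contour} is a continuous function $X:[0,\ell]\to[0,T]$ that starts from $0$, visits $T$, and ends at its first zero after its first visit to $T$. The distance between two contours is the infimum of $\|X-X'\circ\varphi\|_\infty$ over increasing homeomorphisms $\varphi$, and contours at distance zero are identified. A contour codes a plane forest. Its levels are dates, its excursions above $0$ are the trees, and only the last tree reaches $T$. We do not distinguish a forest from its contour. A c\`adl\`ag path without negative jumps is made continuous by replacing each jump with a linear rise. An \emph{ascent} is a maximal interval on which $X$ is nondecreasing and not constant.

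For $0\le s<t\le T$, a \emph{downcrossing} of $[s,t]$ is an interval $[a,b]$ with $X_a=t$, $X_b=s$ and $s<X<t$ on $(a,b)$. Upcrossings are defined in the same way. The two kinds alternate, and their common number $N(s,t)$ is the number of lineages at time $s$ that have descendants at time $t$. It decreases as $[s,t]$ grows, and $N(0,T)=1$. Moreover,
\begin{equation}\label{eq:inner}
N(s',t')=N(s,t)\quad\text{for all $[s',t']\subset[s,t]$ close enough to $[s,t]$.}
\end{equation}
Indeed, if there are $k$ downcrossings of each of a sequence of intervals increasing to $[s,t]$, then their endpoints converge along a subsequence, so $N(s,t)\ge k$. The \emph{population size} is
\[
\xi_t=\lim_{\varepsilon\downarrow0}N\big((t-\varepsilon)\vee0,(t+\varepsilon)\wedge T\big)\in\{1,2,\dots,\infty\},\qquad 0\le t\le T.
\]

\subsubsection*{Two path transformations}
Let $\sigma$ be the last time at which $X$ equals $T$, and set
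\[
(\K X)_u=\begin{cases}T-X_{\sigma-u},&0\le u\le\sigma,\\ T-X_{\ell+\sigma-u},&\sigma\le u\le\ell.\end{cases}
\]
This is the operator introduced in \cite{DL15}. It rotates the two pieces of the path by a half turn, and it is an involution of the set of contours. No crossing or ascent contains $\sigma$ in its interior. So $\K$ maps the downcrossings of $[s,t]$ to those of $[T-t,T-s]$, and likewise for upcrossings and ascents. In particular,
\begin{equation}\label{eq:pathwise}
N_{\K X}(s,t)=N_X(T-t,T-s),\qquad \xi_t(\K X)=\xi_{T-t}(X).
\end{equation}

Next let $D=\{0=t_0<\dots<t_n=T\}$ be a partition, with $n\ge2$, and let $I_i=[t_{i-1},t_i]$. The \emph{word} $w_D(X)=(w_1,\dots,w_m)$ lists the indices of the intervals $I_i$ in the order in which they are downcrossed. Put $w_0=1$. The possible words are those that satisfy $w_k\ge w_{k-1}-1$ and end at the first $1$ after the first $n$. Let $X^D$ be the polygonal contour through the successive distinct levels of $D$ visited by $X$. It is determined by the word: a transition from $i$ to $j\ge i$ is an ascent of $X^D$ from $t_{i-1}$ to $t_j$. The distance from $X^D$ to $X$ is at most twice the mesh of $D$.

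\subsection{Splitting forests}

\begin{definition}\label{def:split}
A random contour $X$ is a \emph{splitting forest} if, for every partition $D$, there is a stochastic matrix $p$ such that $(w_0,\dots,w_m)$ is a Markov chain with matrix $p$, started from $1$ and stopped at its first visit to $1$ after its first visit to $n$.
\end{definition}

In words, each time the exploration comes down to a level, the law of what follows depends only on that level. The matrix $p$ is irreducible, since the chain goes from $1$ to $n$ and back through all the states. Hence $\E m<\infty$. The concatenation of independent copies of the word is the unstopped chain.

\subsection{Stochastic model}\label{sec:model}

Let $\Delta=\{(s,t):0\le s<t\le T\}$. An individual with birth and death times $(\alpha,\omega)\in\Delta$ is \emph{alive} on the interior of $[\alpha,\omega]$ relative to $[0,T]$, so that $\omega=T$ means survival. Let $\Delta_u$ be the set of pairs that are alive at time $u$.

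An \emph{environment} consists of a probability measure $\mu$ on $(0,T]$ and a measure $\Lambda$ on $\Delta\cap\{s>0\}$. We require that $\Lambda(t-s>\varepsilon)<\infty$ for all $\varepsilon>0$, and that $\lambda_s:=\Lambda(\{s\}\times(s,T])<\infty$ for all $s$. Let $\mathcal P$ be the following point process with intensity $\Lambda$. On $\{\lambda_s=0\}$ it is Poisson. Independently, at each $s$ with $\lambda_s>0$ it has a litter whose size is geometric on $\{0,1,\dots\}$ with mean $\lambda_s$, and whose death times are i.i.d.\ with law $\Lambda(\{s\}\times\cdot)/\lambda_s$.

A tree starts from an ancestor born at time $0$, whose death time has law $\mu$. Each individual $(\alpha,\omega)$ receives an independent copy of $\mathcal P$, and its children are the points $(s,t)$ with $\alpha<s<\omega$. Let $J$ be the mean measure of the individuals of the tree, and let $g(u)=J(\Delta_u)$ be the mean number alive at time $u$. Summing over mothers gives
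\begin{equation}\label{eq:table}
J(\der s,\der t)=\delta_0(\der s)\mu(\der t)+g(s)\Lambda(\der s,\der t).
\end{equation}
The environment is \emph{proper} if $g$ is bounded and $g(T)>0$. Then $g>0$ everywhere, because the lives of a survivor and of its ancestors cover $[0,T]$. If $\Lambda$ is finite, then $g\le\exp\Lambda(\Delta)$ and the tree is finite.

\begin{lemma}\label{lem:table}
Let $J$ be a measure on $\Delta$ such that $g(u)=J(\Delta_u)$ is positive and bounded on $[0,T]$, with $g(0)=1$. Then \eqref{eq:table} defines a proper environment, whose life table is $J$. The mean number of individuals of generation greater than $k$ alive at time $u$ tends to $0$ as $k\to\infty$, uniformly in $u$.
\end{lemma}

The proof is in the Appendix. Proper environments and such measures $J$ are therefore in bijection.

In a proper environment the total length of a tree has finite mean. So the tree has a jumping chronological contour \cite[Section~3]{Lam10}. This path runs down each life with slope $-1$ and jumps from $\alpha$ to $\omega$ when it meets a child $(\alpha,\omega)$. The construction uses only the planar order, and we order each litter as it was sampled. We use two features of it.
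\begin{itemize}
\item The ascents of the contour are the individuals.
\item The excursions above level $s$ correspond to the individuals with $\alpha\le s<\omega$. Each of them explores a \emph{clade}, made of that individual, its children born after $s$, and their descendants. Its height is the supremum of the death times in the clade.
\end{itemize}
We write $\f(\mu,\Lambda)$ for the contour of a sequence of independent trees, stopped at the first one that has a survivor. We check in the Appendix that a.s.\ a clade of height $T$ contains a survivor. It follows that $\f(\mu,\Lambda)$ is a contour in our sense and that $\xi_t$ is the number of individuals alive at time $t$.

\subsection{Spectrally positive L\'evy processes}

Let $Y$ be a L\'evy process without negative jumps whose paths are not monotone. Write $\E\e^{-\lambda(Y_1-Y_0)}=\e^{\psi(\lambda)}$. Let $\Pi$ be the L\'evy measure, $\beta\lambda^2$ the Gaussian term of $\psi$, and $\eta$ the largest root of $\psi$. The scale function $W$ is continuous and strictly increasing on $(0,\infty)$, with Laplace transform $1/\psi$ on $(\eta,\infty)$. We set $W=0$ on $(-\infty,0]$. Let $\underline n$ be the excursion measure of $Y$ above its infimum, with minus the infimum as local time. For $s\le x<t$ and $y>0$,
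\begin{equation}\label{eq:exit}
P_x\big(Y\text{ hits $s$ before }[t,\infty)\big)=\frac{W(t-x)}{W(t-s)},\qquad
\underline n(\sup\ge y)=\frac{W'(y)}{W(y)}.
\end{equation}
Here $W$ is absolutely continuous on $(0,\infty)$ and $W'$ is its left derivative. Also $W(0+)=0$ if and only if $Y$ has infinite variation. See \cite[Chapter~8]{Kyp06}.

The ancestors are described by a nonzero Bernstein function
\[
\phi(\lambda)=\kappa\lambda+\int_{(0,\infty]}(1-\e^{-\lambda x})\,\mu(\der x),
\]
with $\kappa=0$ if $Y$ has finite variation. Take a Poisson point process of paths with characteristic measure $\kappa\underline n+\int\mu(\der x)P_{x\wedge T}$, where under $P_x$ the path first rises from $0$ to $x$. As in \cite{Lam10,LU18}, the parts above $T$ are erased, a path that never comes back to $T$ is restarted from $T$, and each path is stopped when it returns to $0$. Let $\Lf(\psi,\phi)$ be the concatenation of these paths, up to the first one that reaches $T$. Multiplying $\psi$ or $\phi$ by a positive constant does not change its law. If $Y$ has finite variation and drift $-1$, and $\mu$ is a probability measure, then by \cite[Theorem~4.3]{Lam10} this is the stopped forest of splitting trees with lifespan measure $\Pi$ and ancestor law $\mu$.

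\begin{proposition}\label{prop:class}
\begin{enumerate}
\item[(i)] A random contour is a splitting forest if and only if it is a limit in law of forests $\f(\mu_k,\Lambda_k)$ with $\Lambda_k$ finite.
\item[(ii)] The forest $\f(\mu,\Lambda)$ is a splitting forest for every proper environment, and so is $\Lf(\psi,\phi)$.
\end{enumerate}
\end{proposition}

The proof is in the Appendix.

\section{Results}\label{sec:results}

Let $X$ be a splitting forest. Its \emph{scale function} is
\[
R(s,t)=1/\E N(s,t)\in(0,1],\qquad 0\le s<t\le T.
\]
It increases with $[s,t]$, and $R(0,T)=1$. By \eqref{eq:inner} it is continuous along increasing sequences of intervals. So there are measures $\nu_s$ on $[s,T)$ and $\nu^t$ on $(0,t]$ such that
\[
\nu_s([s,t))=R(s,t)=\nu^t((s,t]).
\]

Fix a partition $D$. For $i\le j$ write $R_{ij}=R(t_{i-1},t_j)$, and put $R_{j+1,j}=0$. The mean number of letters $i$ in the word is $C_i=1/R_{ii}$. Since $w_0=w_m$, the measure $(C_i)$ is invariant for $p$. The mean number of ascents of $X^D$ that cover $[t_{i-1},t_j]$ is
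\begin{equation}\label{eq:G}
G_{ij}=\sum_{a\le i,\ b\ge j}C_a\,p(a,b).
\end{equation}

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item[(i)] For $i<k\le j$, the chain started from $k$ visits $i$ before its next visit to $j$ with probability $R_{kj}/R_{ij}$.
\item[(ii)] For $i\le q\le j$, the sum
\[
\sum_{l=i}^{j}G_{i,\,q\vee((l+1)\wedge j)}\,(R_{lj}-R_{l+1,j})
\]
is $R_{ij}$ times the mean number of upcrossings of $[t_{i-1},t_j]$ by $X^D$ that go straight up to $t_q$. For $q=i$ it equals $1$.
\item[(iii)] For $i<j$, we have $\E\big[(R_{ii}N(I_i)-R_{jj}N(I_j))^2\big]=2R_{ij}-R_{ii}-R_{jj}$.
\item[(iv)] The scale function determines the law of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\tau_i$ be the first positive time at which the chain is at $i$. A downcrossing of $[t_{i-1},t_j]$ corresponds to a letter $j$ that is followed by $i$ before the next $j$. By the Markov property, $1/R_{ij}=C_j\Pro_j(\tau_i<\tau_j)$, which is the case $k=j$. The chain cannot skip a state on its way down. So for $i<k<j$,
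\[
\Pro_j(\tau_i<\tau_j)=\Pro_j(\tau_k<\tau_j)\,\Pro_k(\tau_i<\tau_j),
\]
and the general case follows.

(ii) Each excursion of $X^D$ above $t_{i-1}$ begins within an ascent that covers $I_i$. On average, $G_{ij}$ of these ascents reach $t_j$, and $G_{ik}-G_{i,k+1}$ of them end at $t_k$, for $i\le k<j$. In the second case the next letter is $k$, and by (i) the excursion reaches $t_j$ with probability $1-R_{kj}/R_{ij}$. (For $k=i$ this is $0$, as it should be.) The quantity to be computed is therefore
\[
G_{ij}R_{ij}+\sum_{k=q}^{j-1}(G_{ik}-G_{i,k+1})(R_{ij}-R_{kj}).
\]
Write $R_{ij}$ and $R_{ij}-R_{kj}$ as sums of the increments $R_{lj}-R_{l+1,j}$, and collect terms.

(iii) Let $h(x)$ be $R_{ij}$ times the probability that the chain started from $x$ hits $i$ before $j$, with $h(i)=R_{ij}$ and $h(j)=0$. The function $f=h-ph$ vanishes outside $\{i,j\}$. By (i), $f(j)=-R_{jj}$. By invariance, $\sum_xC_xf(x)=0$, so $f(i)=R_{ii}$. As $w_0=w_m$,
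\[
R_{ii}N(I_i)-R_{jj}N(I_j)=\sum_{k=0}^{m-1}f(w_k)=\sum_{k=0}^{m-1}\big(h(w_{k+1})-ph(w_k)\big).
\]
This is a martingale with bounded increments, stopped at an integrable time. Using invariance again, its second moment is
\[
\sum_xC_x\big(p(h^2)-(ph)^2\big)(x)=\sum_xC_xf(x)\big(2h(x)-f(x)\big)=2R_{ij}-R_{ii}-R_{jj}.
\]

(iv) Take $q=i$ in (ii). The coefficient of $G_{ij}$ is $R_{(j-1)\vee i,\,j}>0$, so $R$ determines $G_{ij}$ by induction on $j$. By \eqref{eq:G} it then determines $p(i,j)$ for $j\ge i$, and hence also $p(i,i-1)$. This gives the law of $X^D$ for every $D$, and so the law of $X$.
\end{proof}

When the contour has infinite variation, $\xi_t$ is infinite and the population has to be rescaled. Call $t\in(0,T)$ \emph{regular} if
\[
R(t-,t)=R(t,t+)=R(t-,t+).
\]
The last quantity is $1/\E\xi_t$. A time $t$ is regular as soon as $R(s,\cdot)$ and $R(\cdot,s')$ are continuous at $t$ for all rationals $s<t<s'$. These functions are monotone, so all but countably many times are regular. At a regular time, apply Lemma~\ref{lem:chain}(iii) to $[t-\varepsilon,t]$ and $[t,t+\delta]$. The right-hand side tends to $0$ as $\varepsilon,\delta\to0$. Hence the \emph{relative population size}
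\[
Z_t=\lim_{\varepsilon\downarrow0}\frac{N(t-\varepsilon,t)}{\E N(t-\varepsilon,t)}=\lim_{\delta\downarrow0}\frac{N(t,t+\delta)}{\E N(t,t+\delta)}
\]
exists in $L^2$. If $\E\xi_t<\infty$, then $Z_t=\xi_t/\E\xi_t$, because $\xi_t\le N(t,t+)$ and these two variables have the same mean.

\begin{theorem}\label{th:main}
Let $X$ be any splitting forest.
\begin{enumerate}
\item[(i)] $\K X$ is a splitting forest. Its law is characterized by its scale function
\[
\widehat R(s,t)=R(T-t,T-s).
\]
Its population size is $(\xi_{T-t})$, and its relative population size is $(Z_{T-t})$.
\item[(ii)] Let $X'$ be a splitting forest. Suppose that $(\xi'_t,Z'_t)$ and $(\xi_{T-t},Z_{T-t})$ have the same two-dimensional marginals, for times outside a countable set. Then $X'\eqd\K X$.
\end{enumerate}
\end{theorem}

We call $\K X$ the \emph{dual} of $X$.

\begin{proof}
(i) Fix $D$ and put $i^*=n+1-i$. Let $w=w_D(X)$, and let $l$ be the position of its last letter $n$. That downcrossing starts at time $\sigma$. So the word of $\K X$ for the partition $T-D$ is
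\[
\widehat w=(w_{l-1}^*,\dots,w_1^*,\,w_m^*,\dots,w_l^*).
\]
The map $w\mapsto\widehat w$ is a bijection of the possible words. Read cyclically, $\widehat w$ is $w^*$ in reverse order. Define
\[
\widehat p(j^*,i^*)=C_i\,p(i,j)/C_j.
\]
This matrix is stochastic because $(C_i)$ is invariant. Since $w_0=w_m$ and $\widehat w_0=\widehat w_m$, the two products below run over full cycles. The factors $C_i$ therefore cancel, and
\[
\prod_{k=1}^m\widehat p(\widehat w_{k-1},\widehat w_k)=\prod_{k=1}^mp(w_{k-1},w_k).
\]
The right-hand side is the probability of $w$. So $\widehat w$ is a stopped chain with matrix $\widehat p$, as required. The other assertions follow from \eqref{eq:pathwise} and Lemma~\ref{lem:chain}(iv).

(ii) Let $s<t$ be regular. Apply Lemma~\ref{lem:chain}(iii) to $[s,s+\varepsilon]$ and $[t-\varepsilon,t]$, and let $\varepsilon\to0$. For every splitting forest, this gives
\[
2R(s,t)=\E\big[(Z_s-Z_t)^2\big]+\frac1{\E\xi_s}+\frac1{\E\xi_t}.
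\]
So the scale functions of $X'$ and $\K X$ agree when $s$ and $t$ avoid a countable set. They agree everywhere by \eqref{eq:inner}, and Lemma~\ref{lem:chain}(iv) concludes.
\end{proof}

\subsection{The dual environment}

Let $(\mu,\Lambda)$ be a proper environment with life table $J$. Let $\widehat J$ be the image of $J/g(T)$ under $(s,t)\mapsto(T-t,T-s)$. Then $\widehat J(\Delta_u)=g(T-u)/g(T)$. By Lemma~\ref{lem:table}, $\widehat J$ is the life table of a proper environment $(\widehat\mu,\widehat\Lambda)$. Explicitly,
\begin{itemize}
\item $\widehat\mu$ is the image of $J(\der s,\{T\})/g(T)$ under $s\mapsto T-s$;
\item $\widehat\Lambda$ is the image of $\1_{\{t<T\}}J(\der s,\der t)/g(t)$ under $(s,t)\mapsto(T-t,T-s)$.
\end{itemize}
Let $\gamma$ and $\widehat\gamma$ be the survival probabilities of one tree in these two environments.

\begin{theorem}\label{th:env}
For every proper environment, $\K\f(\mu,\Lambda)\eqd\f(\widehat\mu,\widehat\Lambda)$. Moreover $\widehat\gamma=\gamma/g(T)$.
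\end{theorem}

Theorem~\ref{th:intro} follows from this result, \eqref{eq:pathwise} and Theorem~\ref{th:main}(ii), since here $Z_t=\xi_t/\E\xi_t$.

\begin{remark}
For a birth-death process with integrable rates $b(t)$ and $d(t)$, we have $g(t)=\exp\int_0^t(b-d)$. The dual has birth rate $d(T-t)$ and death rate $b(T-t)$.

Now take a homogeneous splitting tree with birth rate $b$ and lifespan measure $\Pi$, whose ancestor has any lifetime law with a density. At time $T-t$ the dual birth rate is $b-g'(t)/g(t)$, and the dual lifespan measure is $g(t-r)\Pi(\der r)/g(t)$ on $\{r<t\}$. If instead the ancestor law has an atom in $(0,T)$, the dual has a geometric litter at the corresponding date. So litters must be allowed if the class is to be closed under reversal.
\end{remark}

The proof uses the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:hit}
Let $R$ be the scale function of $\f(\mu,\Lambda)$, and let $0<s<x<t\le T$. Consider the children born during $(s,x]$ to an individual alive throughout that period, together with their descendants. The probability that they all die before time $t$ is $R(x,t)/R(s,t)$.
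\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:env}]
Let $0<s<t<T$, with $J(\omega=t)=0$. Consider an individual with $\alpha\le s<\omega$. Given its death time, the probability that its clade reaches $t$ is
\[
\nu^t((s,\omega))/R(s,t).
\]
For $\omega>t$ this ratio equals $1$. For $\omega<t$ it is obtained by letting $x\uparrow\omega$ in Lemma~\ref{lem:hit}; we use here that a clade of height at least $t$ a.s.\ has a member who dies at or after $t$ (see \eqref{eq:attained}). By Wald's identity, $\gamma\,\E N(s,t)$ is the mean number of such clades in one tree. Hence
\[
\gamma=\int_{\{\alpha\le s<\omega\}}\nu^t((s,\omega))\,\der J=\int_{(s,t]}J(\alpha\le s,\ \omega>v)\,\nu^t(\der v).
\]
The last integrand is at most $\sup g$. Let $s\uparrow u$ to get
\begin{equation}\label{eq:right}
\int_{[u,t]}J(\alpha<u,\ \omega>v)\,\nu^t(\der v)=\gamma,\qquad 0<u\le t.
\end{equation}

Let $R'(s,t)$ be the value at $(T-t,T-s)$ of the scale function of $\f(\widehat\mu,\widehat\Lambda)$, and define $\nu'_s$ by $\nu_s'([s,t))=R'(s,t)$. Apply \eqref{eq:right} to $(\widehat\mu,\widehat\Lambda)$ and reflect time. For $s\in(0,T)$ with $J(\alpha=s)=0$, this gives
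\begin{equation}\label{eq:left}
\int_{[s,v]}J(\alpha<u,\ \omega>v)\,\nu'_s(\der u)=\widehat\gamma\,g(T),\qquad s\le v<T.
\end{equation}
The kernels in \eqref{eq:right} and \eqref{eq:left} are the same. Integrate this kernel against $\nu'_s(\der u)\nu^t(\der v)$ over $\{s\le u\le v\le t\}$, in both orders. We obtain
\[
\gamma\,R'(s,t+)=\widehat\gamma\,g(T)\,R(s-,t).
\]
Only countably many values of $s$ and $t$ have been excluded. Approximating an arbitrary interval from inside, we deduce that $\gamma R'=\widehat\gamma g(T)R$ everywhere. Both $R$ and $R'$ equal $1$ at $(0,T)$, so $\gamma=\widehat\gamma g(T)$ and $R'=R$. Theorem~\ref{th:main}(i) completes the proof.
\end{proof}

The geometric number of trees can be removed as well. Let $\mathbf E_k$ and $\widehat{\mathbf E}_k$ refer to the total size $\xi$ of $k$ independent, unconditioned trees in the environments $(\mu,\Lambda)$ and $(\widehat\mu,\widehat\Lambda)$.

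\begin{corollary}\label{cor:k}
For all $k,n\ge1$ and every measurable $\Phi\ge0$,
\[
\frac1k\,\mathbf E_k\big[\Phi(\xi_{T-\cdot});\ \xi_T=n\big]=\frac1n\,\widehat{\mathbf E}_n\big[\Phi(\xi);\ \xi_T=k\big].
\]
\end{corollary}

\begin{proof}
Let $\xi^{(j)}$ be the total size of $j$ independent copies of $\f(\mu,\Lambda)$. Take $k$ trees, of which exactly $j$ survive. By exchangeability, given $\xi$, the last tree survives with probability $j/k$. In that case the $k$ trees form exactly $j$ stopped forests. So the left-hand side equals
\[
\sum_{j\ge1}\frac1j\,\E\big[\Phi(\xi^{(j)}_{T-\cdot});\ \xi^{(j)}_0=k,\ \xi^{(j)}_T=n\big].
\]
The right-hand side has the same expansion in the dual environment, and the terms agree by Theorem~\ref{th:env}.
\end{proof}

\subsection{Time-homogeneous forests}

\begin{theorem}\label{th:levy}
We have $\K\Lf(\psi,\phi)\eqd\Lf(\widehat\psi,\widehat\phi)$ for every $T>0$ if and only if there is a real $\theta$ such that, up to positive constant factors and for all large $\lambda$,
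\begin{equation}\label{eq:pairs}
\phi(\lambda)=\frac{\psi(\lambda)}{\lambda-\theta},\qquad
\widehat\psi(\lambda)=\psi(\lambda+\theta),\qquad
\widehat\phi(\lambda)=\frac{\psi(\lambda+\theta)}{\lambda+\theta}.
\end{equation}
For every $\psi$, of finite or infinite variation, the value $\theta=\eta$ gives such a pair. If $\eta>0$, no other value does.
\end{theorem}

\begin{proof}
Put
\[
g(t)=\kappa W'(t)+\int\big(W(t)-W(t-x)\big)\,\mu(\der x).
\]
Its Laplace transform is $\phi/\psi$. By \eqref{eq:exit}, the paths that reach $t$ have measure $g(t)/W(t)$. Such a path downcrosses $[s,t]$ at least once, and each downcrossing is the last with probability $W(t-s)/W(t)$. The compensation formula gives
\begin{equation}\label{eq:Rlevy}
R(s,t)=\frac{g(T)}{W(T)}\,\frac{W(t-s)}{g(t)}.
\end{equation}
In particular $g$ is left-continuous, so it is determined by its Laplace transform. Thus \eqref{eq:pairs} says that, up to constant factors,
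\begin{equation}\label{eq:exps}
g(t)=\e^{\theta t},\qquad\widehat W(t)=\e^{-\theta t}W(t),\qquad\widehat g(t)=\e^{-\theta t}.
\end{equation}

Let $f=W/\widehat W$. By Theorem~\ref{th:main}(i) and \eqref{eq:Rlevy}, duality holds at horizon $T$ if and only if, for some constant $a_T$,
\begin{equation}\label{eq:pexider}
g(t)=a_T\,f(t-s)\,\widehat g(T-s),\qquad 0\le s<t\le T.
\end{equation}
Clearly \eqref{eq:exps} implies this. Conversely, suppose that \eqref{eq:pexider} holds for all $T$. Taking $s=0$ shows that $g$ is proportional to $f$. Then $f(t)/f(t-s)$ depends only on $s$. As $f$ is positive and continuous, it is a multiple of $\e^{\theta t}$ for some $\theta$, and \eqref{eq:exps} follows.

Now take $\theta=\eta$. Then $\widehat\psi$ is the exponent of an Esscher transform of $Y$. The function $\phi$ is the exponent of the ascending ladder heights of $Y$ \cite[Section~6.5]{Kyp06}. The function $\widehat\phi$ is Bernstein, because $\psi(\lambda)/\lambda$ has derivative $\beta+\int_0^\infty x\e^{-\lambda x}\Pi((x,\infty))\,\der x$. Both $\phi$ and $\widehat\phi$ have drift $\beta$, and their measures have mass $\psi'(0+)\vee0$ at infinity. On $(0,\infty)$ these measures are
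\begin{equation}\label{eq:shoot}
\mu(\der x)=\Big(\int_{(x,\infty)}\e^{-\eta(y-x)}\Pi(\der y)\Big)\der x,\qquad
\widehat\mu(\der x)=\e^{-\eta x}\Pi((x,\infty))\,\der x.
\end{equation}
Finally, the relation $\psi(\lambda)=(\lambda-\theta)\phi(\lambda)$ extends to all $\lambda>0$ by analyticity, and $\phi>0$ there. If $\eta>0$, this forces $\theta=\eta$.
\end{proof}

\begin{remark}
Suppose that $\Pi$ is finite, $\beta=0$ and the drift is $-1$. In the critical and supercritical cases, \eqref{eq:shoot} gives the overshoot and undershoot laws of \cite{DL15}, and we recover the main theorem of that paper.

In the subcritical case we obtain a self-dual stopped forest, in which an ancestor is immortal with probability $\psi'(0+)$. The forest of \cite{DL15}, with its modified number of trees, is this one conditioned to have no immortal ancestor. The resulting density depends only on whether some individual lives throughout $[0,T]$. This event is invariant under $\K$, so the subcritical identity of \cite{DL15} follows too.
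\end{remark}

\subsection{Local description of the dual}

We finally extend the rule ``reflect the life table'' to infinite populations in a varying environment. In this subsection $X$ is a splitting forest \emph{without fixed discontinuities}, which means that $R$ is continuous on $\{0<s<t<T\}$. The dual then has the same property.

Let $M$ be the mean measure on $\Delta$ of the lowest and highest levels of the ascents of $X$, and put $G(u,v)=M([0,u]\times[v,T])$ for $u<v$. For $0<s<t<T$, let $c^+(s,t)$ be $R(s,t)$ times the mean number of upcrossings of $[s,t]$ that are not nondecreasing on any initial subinterval. Define $c^-(s,t)$ in the same way with final subintervals. Put $c^\pm(s,t)=0$ if $s\ge t$, and
\[
A^+=\{u:c^+(u,t)>0\text{ for some }t\},\qquad A^-=\{u:c^-(s,u)>0\text{ for some }s\}.
\]
So $A^+$ is the set of levels that the contour can leave upward other than by an ascent, and $A^-$ is the set of levels that it can reach in this way.

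\begin{lemma}\label{lem:sonine}
For $0<s<t<T$,
\begin{equation}\label{eq:sonine}
c^+(s,t)+\int_{(s,t]}G(s,v)\,\nu^t(\der v)=1=c^-(s,t)+\int_{[s,t)}G(u,t)\,\nu_s(\der u).
\end{equation}
There is a unique measure $S$ carried by $A^-\cap A^+$ such that, for all $s,t\in(0,T)$,
\begin{equation}\label{eq:S}
\1_{A^+}\nu_s=c^-(s,\cdot)\,S,\qquad \1_{A^-}\nu^t=c^+(\cdot,t)\,S.
\end{equation}
\end{lemma}

The proof is in the Appendix. We call $(M,A^-,A^+,S)$ the \emph{characteristics} of $X$. The first plays the role of a L\'evy measure, and the other three that of a Gaussian coefficient. In a proper environment, $M=J/\gamma$ and $A^\pm$ are empty. For the Brownian forest, $M=0$, $A^\pm=(0,T)$ and $S(\der u)=\der u/T$.

\begin{theorem}\label{th:local}
The characteristics determine the law of a splitting forest among those without fixed discontinuities. The dual of $X$ is the one with characteristics
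\[
(\widehat M,\ T-A^+,\ T-A^-,\ \widehat S),
\]
where $\widehat M$ is the image of $M$ under $(s,t)\mapsto(T-t,T-s)$, and $\widehat S$ is the image of $S$ under $u\mapsto T-u$.
\end{theorem}

\begin{proof}
The operator $\K$ reflects the ascents. It also exchanges $c^+$ with $c^-$ and $\nu_s$ with $\nu^{T-s}$, up to reflection. This gives the characteristics of the dual.

Now let two forests, indexed by $1$ and $2$, have the same characteristics. Integrate $G(u,v)$ against $\nu_{2,s}(\der u)\,\nu_1^t(\der v)$ over $\{s\le u<v\le t\}$. Integrating first in $v$, and using \eqref{eq:sonine} and \eqref{eq:S}, we get
\[
\int_{[s,t)}\big(1-c_1^+(u,t)\big)\nu_{2,s}(\der u)=R_2(s,t)-\int c_2^-(s,u)\,c_1^+(u,t)\,S(\der u).
\]
Integrating first in $u$ gives the same right-hand side with $R_1$ in place of $R_2$. So $R_1=R_2$ on $\{0<s<t<T\}$, hence everywhere by \eqref{eq:inner}, and Lemma~\ref{lem:chain}(iv) applies.
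\end{proof}

For a forest that has fixed discontinuities and does not come from a proper environment, we give no local description. Its dual is identified by the scale function in Theorem~\ref{th:main}.

\section{Epidemiology}\label{sec:epi}

Read a birth as a transmission and a death as the end of an infectious period. A varying environment then accounts for seasons, control measures or changes in treatment. Suppose that $n$ individuals are infectious at time $T$, listed in planar order. Their reconstructed tree is given by the coalescence depths $H_1,\dots,H_{n-1}$, where $T-H_i$ is the minimum of the contour between the $i$th and the $(i+1)$th of them. The next result extends the theorem of \cite[Section~4]{DL15}, and follows from Theorem~\ref{th:env} by the argument given there.

\begin{theorem}\label{th:epi}
Let $(\mu,\Lambda)$ be a proper environment, and condition $\f(\mu,\Lambda)$ on $\xi_T=n$ and on $H_1,\dots,H_{n-1}$. Then $(\xi_{T-t},\,0\le t\le T)$ is distributed as the total size of $n$ independent trees in the environment $(\widehat\mu,\widehat\Lambda)$, where
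\begin{itemize}
\item for $i<n$, the $i$th tree is conditioned to die out at time $H_i$;
\item the last tree is conditioned to survive until time $T$.
\end{itemize}
If the forest is replaced by a single tree conditioned to survive, the same holds with the last dual tree conditioned to have exactly one survivor.
\end{theorem}

Conditional laws given extinction times are understood as regular conditional distributions.

\begin{proof}
By \eqref{eq:pathwise}, the dual forest has $n$ trees. The $n-1$ pieces of contour between consecutive survivors are mapped by $\K$, in reverse order, to the dual trees that die out. The depths $H_i$ become their extinction times. By Theorem~\ref{th:env}, given $n$, these trees are i.i.d., conditioned to die out, and independent of the last tree. This proves the first claim. A single surviving tree is the forest conditioned on $\xi_0=1$. This event says that the last dual tree has one survivor.
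\end{proof}

Incomplete sampling is a special case. Suppose that each individual infectious at time $T_0$ is sampled independently with probability $\rho>0$. Choose $T>T_0$ and allow no birth from $T_0$ on. Let the unsampled individuals die at $T_0$, and let the sampled ones survive until $T$. This is again a proper environment, so Theorem~\ref{th:epi} gives the law of the past population given the tree of the sample. In the dual, each sampled case has a geometric litter of unsampled cases, with mean $(1-\rho)/\rho$, at the sampling date.

\appendix

\section{Remaining proofs}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
Each $u\in[0,T]$ has a neighbourhood throughout which a set of pairs of positive $J$-measure is alive. By compactness there is $\delta>0$ such that
\begin{equation}\label{eq:delta}
J\big(\Delta_u\cap\Delta_{(u-\delta)\vee0}\big)\ge\delta\qquad\text{for all }u\in[0,T].
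\end{equation}
In particular $g\ge\delta$. The set $\{t-s>\varepsilon\}$ is covered by finitely many sets $\Delta_u$, and $J(\{s\}\times(s,T])\le\sup g$. So \eqref{eq:table} defines an environment.

Consider the Markov chain on $[0,T]$ that moves from $u$ to the birth time of a pair drawn from $J(\cdot\cap\Delta_u)/g(u)$. Let $\tau$ be its first positive hitting time of $0$. Let $g_k(u)$ be the mean number of individuals of generation $k$ alive at time $u$. Then $g_0(u)=J(\Delta_u\cap\{s=0\})$ and
\[
g_{k+1}(u)=\int_{\Delta_u\cap\{s>0\}}\frac{g_k(s)}{g(s)}\,J(\der s,\der t).
\]
By induction, $g_k(u)=g(u)\Pro_u(\tau=k+1)$. The chain never increases. By \eqref{eq:delta}, at each step it goes to $0$ or decreases by at least $\delta$, with probability at least $\delta/\sup g$. So $\Pro_u(\tau>k)\to0$ uniformly in $u$. Hence $\sum_kg_k=g$, with uniform convergence, and the life table is $J$ by \eqref{eq:table}.
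\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class} and Lemma~\ref{lem:hit}]
\emph{Step 1: finite $\Lambda$.} This is the usual exploration argument \cite{Lam10,LS13}. Explore an infinite sequence of independent trees along the contour. Reveal the children of each individual one at a time, in decreasing order of birth time. Suppose that a downcrossing has just ended at level $x>0$. The ancestral line of the current point divides $(0,x]$ into intervals, each carried by one individual. The births on these intervals are still unrevealed, apart from the litter members already met. Poisson processes have independent increments, and the rest of a geometric litter is geometric with the same mean. So the remaining births form a copy of $\mathcal P$ restricted to birth times in $(0,x]$, independent of the past. When a downcrossing ends at level $0$, a new tree starts.

The word is therefore a Markov chain, and $\f(\mu,\Lambda)$ is a splitting forest. From level $x$, the contour hits $s$ before $t$ exactly when the children born in $(s,x]$ and their descendants all die before $t$. So Lemma~\ref{lem:hit} follows from Lemma~\ref{lem:chain}(i) when $\Lambda$ is finite.

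\emph{Step 2: proof of (i).} Let $X$ be a splitting forest. Then $X^D$ has the law of $\f(\mu,\Lambda)$ for the finite atomic environment
\[
\mu(\{t_j\})=p(1,j),\qquad\Lambda(\{(t_{i-1},t_j)\})=\frac{p(i,j)}{p(i,i-1)}\quad(2\le i\le j).
\]
Indeed, by Step 1 these two polygonal contours have the same transition matrix. As $X^D\to X$ when the mesh tends to $0$, the condition is necessary.

Conversely, let splitting forests $X^k$ converge in law to a contour $X$. By Skorokhod's representation we may assume that the distance from $X^k$ to $X$ is less than $\varepsilon_k$ with probability tending to $1$, for some $\varepsilon_k\to0$. Fix $D$, and let $I_i^k$ be $I_i$ shortened by $\varepsilon_k$ at both ends. With probability tending to $1$, after reparametrization, each downcrossing of $I_i$ by $X$ contains a downcrossing of $I_i^k$ by $X^k$, and by \eqref{eq:inner} there are no others.

Concatenate independent copies of $X^k$, and list the downcrossings of $I_1^k,\dots,I_n^k$. The list is a Markov chain watched on a subset of its states, so it is a time-homogeneous Markov chain. It converges in law to the concatenation $(w_1,w_2,\dots)$ of independent copies of $w_D(X)$. Initial laws and stochastic matrices range over compact sets, so the limit is also a time-homogeneous chain, with some matrix $p$. The length $m$ of the first copy is a stopping time, with $w_m=1$ and $w_{m+1}\eqd w_1$. Hence $w_1$ has law $p(1,\cdot)$, and $X$ is a splitting forest.

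\emph{Step 3: proper environments.} Fix $t\in(0,T]$. We claim that, almost surely,
\begin{equation}\label{eq:attained}
\text{every clade of height $t$ has a member with death time $t$.}
\end{equation}
Suppose that a clade has height $t$ and no such member. Then the death times in each of its generations stay away from $t$. This follows by induction: if one generation has died by time $t-\delta$, the next is born before $t-\delta$, and only finitely many individuals live longer than $\delta/2$. On the other hand, some member of the clade is alive at every $u<t$ close to $t$. So for each $k$, an individual of generation greater than $k$ is alive at all $u<t$ close enough to $t$. By Fatou's lemma, the probability that this happens in a given tree is at most $\sup_u\sum_{j>k}g_j(u)$. This bound tends to $0$ by Lemma~\ref{lem:table}, which proves \eqref{eq:attained}.

Now delete every individual, other than an ancestor, whose lifetime is at most $1/k$, together with its descendants. This gives trees with the finite intensity $\Lambda_k=\1_{\{t-s>1/k\}}\Lambda$, since a thinned geometric litter is geometric. Every individual is retained for large $k$. The word $w_D$ is determined by the order and nesting of finitely many clades, namely those above $t_{i-1}$ that reach $t_i$, for $1\le i\le n$. By \eqref{eq:attained}, each of them has a member who dies at or after $t_i$. So for each $D$, the words of $\f(\mu,\Lambda_k)$ and $\f(\mu,\Lambda)$ a.s.\ coincide for large $k$. Thus $\f(\mu,\Lambda_k)\to\f(\mu,\Lambda)$ a.s., and the limit is a splitting forest by Step 2.

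In a single tree, the number of clades above $s$ that reach $t$ increases with $k$ to its value for $\Lambda$. So does the survival probability. By Wald's identity, the scale functions converge. The probabilities in Lemma~\ref{lem:hit} converge monotonically as well, which proves that lemma in general.

\emph{Step 4: L\'evy forests.} Consider the concatenation of all the paths of the Poisson point process. Suppose that a downcrossing has just ended at level $x>0$. By the strong Markov property under $P_y$ and under $\underline n$, the current path continues as $Y$ started from $x$, with the same erasure above $T$, independently of the past. If $x=0$, the current path has ended. In both cases the subsequent paths form an independent copy of the point process. So the word is a Markov chain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sonine}]
Fix $0<s<t<T$. Take an increasing sequence of partitions $D$, with mesh tending to $0$, that contain $s=t_{i-1}$ and $t=t_j$. For $x<y$ in $D$, let $G^D(x,y)$ be the mean number of ascents of $X^D$ that cover $[x,y]$. These ascents correspond to the upcrossings of $[x,y]$ by $X$ that contain no downcrossing of an interval of $D$. So $G^D(x,y)$ decreases to the mean number of nondecreasing upcrossings, which is $G(x,y)$. Also $G^D(x,y)\le\E N(x,y)$, which is bounded on $\{y-x\ge\delta\}$ for each $\delta>0$.

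Let $x_D\to u$ and $y_D\to v>u$. By monotonicity in $x$ and $y$, we have $G^D(x_D,y_D)\to G(u,v)$, provided that either $x_D=u$ eventually or $u$ is not an atom of the first marginal of $M$, and likewise for $v$. These atoms are countable. Since $R$ is continuous, those in $(s,t)$ are negligible for $\nu_s$ and $\nu^t$.

Fix a level $x=t_q\in(s,t)$ of one of the partitions, and pass to the limit in Lemma~\ref{lem:chain}(ii). We find that $\int_{(s,t]}G(s,x\vee v)\,\nu^t(\der v)$ is $R(s,t)$ times the mean number of upcrossings of $[s,t]$ that are nondecreasing until they reach $x$. Letting $x\downarrow s$ gives the first equality in \eqref{eq:sonine}. The second is the first one applied to $\K X$.

We now compare $c^+$ and $c^-$. For $i\le k,l\le j$, $u\in[t_{k-1},t_k)$ and $v\in(t_{l-1},t_l]$, put
\[
\Gamma_D(u,v)=\1_{\{l\ge k-1\}}\,G_{(k-1)\vee i,\ (l+1)\wedge j}.
\]
By Lemma~\ref{lem:chain}(ii), applied to $X$ and to $\K X$,
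\[
\int_{(s,t]}\Gamma_D(u,v)\,\nu^t(\der v)=1,\qquad\int_{[s,t)}\Gamma_D(u,v)\,\nu_s(\der u)=1.
\]
So the measure $\Gamma_D(u,v)\nu_s(\der u)\nu^t(\der v)$ on $[s,t)\times(s,t]$ has marginals $\1_{[s,t)}\nu_s$ and $\1_{(s,t]}\nu^t$. Let $\pi$ be a weak limit point of these measures on $[s,t]^2$. It has the same marginals, and it vanishes on $\{v<u\}$. By dominated convergence, it equals $G(u,v)\nu_s(\der u)\nu^t(\der v)$ on $\{u<v\}$. The restriction of $\pi$ to the diagonal can be computed from either marginal, using \eqref{eq:sonine}. Equating the two expressions gives
\begin{equation}\label{eq:diag}
c^+(\cdot,t)\,\nu_s=c^-(s,\cdot)\,\nu^t.
\end{equation}
This also holds for $s\ge t$, as both sides then vanish.

Let $(r_k)$ enumerate the rationals in $(0,T)$, and put
\begin{align*}
a^+&=\sum_k2^{-k}c^+(\cdot,r_k),&\nu^+&=\sum_k2^{-k}\nu^{r_k},\\
a^-&=\sum_k2^{-k}c^-(r_k,\cdot),&\nu^-&=\sum_k2^{-k}\nu_{r_k}.
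\end{align*}
The functions $a^\pm$ are measurable by \eqref{eq:sonine}. An upcrossing of $[u,t]$ begins with an upcrossing of $[u,r]$, for each $r\in(u,t)$. So $A^+=\{a^+>0\}$, and similarly $A^-=\{a^->0\}$. Summing \eqref{eq:diag} gives
\[
a^+\nu_s=c^-(s,\cdot)\,\nu^+,\qquad a^-\nu^t=c^+(\cdot,t)\,\nu^-,\qquad a^+\nu^-=a^-\nu^+.
\]
By the third identity we may define $S=\nu^+/a^+=\nu^-/a^-$ on $A^-\cap A^+$. The first two identities then give \eqref{eq:S}. Conversely, \eqref{eq:S} implies $\1_{A^+}\nu^-=a^-S$, so $S$ is unique.
\end{proof}

\end{document}
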